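\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{}[theorem]

\newcommand{\cl}{{\rm cl}}
\newcommand{\fcl}{{\rm fcl}}
\newcommand{\si}{{\rm si}}
\newcommand{\co}{{\rm co}}
\newcommand{\pw}{{\rm pw}}
\newcommand{\bw}{{\rm bw}}
\newcommand{\delete}{\backslash}
\newcommand{\R}{\mathbb{R}}

\title{Counting Elastic Elements in $3$-Connected Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An element $e$ of a $3$-connected matroid $M$ is elastic if both outcomes of Bixby's Lemma hold for it, that is, $\si(M/e)$ and $\co(M\delete e)$ are both $3$-connected. It is known that a $3$-connected matroid with at least four elements, no $4$-element fans, and no $\Theta$-separators has at least four elastic elements. We replace this constant by sharp bounds that grow with the width of $M$, and we allow fans and $\Theta$-separators. Suppose that $M$ has $k$ elastic elements and $\nu$ inequivalent $4$-element fans and $\Theta$-separators. If $M$ has path-width $w\ge 4$, then $k+2\nu$ is at least $2w-2$ for even $w$ and at least $2w-4$ for odd $w$. If $M$ has branch-width $w\ge 4$, the corresponding bounds are $3w-5$ and $3w-7$. For every $w$, both bounds are attained with $\nu=0$. They follow from a tree decomposition that displays all of the non-elastic elements at once. We also strengthen the known lower bound of two for the number of elastic elements on a minimal side of a vertical $3$-separation.
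\end{abstract}

\section{Introduction}

Bixby's Lemma~\cite{bix82} guarantees that each element $e$ of a $3$-connected matroid $M$ can be removed in at least one way with little damage to connectivity: the simplification $\si(M/e)$ or the cosimplification $\co(M\delete e)$ is $3$-connected. Following Drummond, Gershkoff, Jowett, Semple, and Singh~\cite{dru21}, we call $e$ \emph{contractible} in the first case, \emph{deletable} in the second, and \emph{elastic} when both cases occur. Large wheels have no elastic elements, and the two structures that can cause such behaviour are identified in~\cite{dru21}. Our aim is to determine how many elastic elements a $3$-connected matroid must have, and how the other elements are arranged around them.

The first of the two structures is a \emph{$4$-element fan}, a $4$-element set that is the union of a triangle and a triad. The second comes from the matroid $\Theta_n$ of Oxley, Semple, and Vertigan~\cite{oxl00}. For $n\ge 3$, this matroid has ground set $W\cup Z$, where $W=\{w_1,\ldots,w_n\}$ and $Z=\{z_1,\ldots,z_n\}$. Its circuits are the $3$-element subsets of $W$, the sets $(Z-\{z_i\})\cup\{w_i\}$, and the sets $(Z-\{z_i\})\cup\{w_j,w_k\}$ with $i$, $j$, $k$ distinct. Write $\Theta_n^-$ for $\Theta_n\delete w_n$. When $r(M),r^*(M)\ge 4$, a set $S$ is a \emph{$\Theta$-separator} of $M$ if, for some $N\in\{M,M^*\}$, the matroid $N|S$ is isomorphic to $\Theta_n$ or $\Theta_n^-$ and the set corresponding to $Z$ has corank two in $N$. An \emph{obstacle} is a $4$-element fan or a $\Theta$-separator.

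A partition $(X,\{e\},Y)$ of $E(M)$ is a \emph{vertical $3$-separation} if $X$ and $Y$ are $3$-separating sets of rank at least three and $e\in\cl(X)\cap\cl(Y)$. The set $Y\cup\{e\}$ is \emph{maximal} if it is not properly contained in $Y'\cup\{e'\}$ for any vertical $3$-separation $(X',\{e'\},Y')$. The main theorem of~\cite{dru21} states that, if $M$ is $3$-connected and $Y\cup\{e\}$ is maximal, then $X$ contains two elastic elements, or $X\cup\{e\}$ is a $4$-element fan, or $X$ is contained in a $\Theta$-separator. It follows that $M$ has four elastic elements if $|E(M)|\ge 4$ and $M$ has no obstacles.

To go further, we take the width of $X$ into account. Let $\pw(X)$ be the least $w$ such that $X$ has an ordering all of whose prefixes are $w$-separating in $M$. The set $X$ is \emph{sequential} if $\pw(X)\le 3$, and the \emph{path-width} of $M$ is $\pw(M)=\pw(E(M))$. The \emph{full closure} $\fcl(X)$ is the smallest set containing $X$ that is closed in both $M$ and $M^*$.

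\begin{theorem}
\label{local}
Let $(X,\{e\},Y)$ be a vertical $3$-separation of a $3$-connected matroid $M$ with $Y\cup\{e\}$ maximal, and let $K$ be the set of elastic elements of $M$ in $X$. Then at least one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $|K|\ge\max\{2,\,4\lfloor \pw(X)/2\rfloor-4\}$ and $X\subseteq\fcl(K)$;
\item $X\cup\{e\}$ is a $4$-element fan; or
\item $X$ is contained in a $\Theta$-separator.
\end{enumerate}
If $X$ is not sequential, then {\rm (i)} holds, and so $X$ contains at least four elastic elements.
\end{theorem}

The bound in (i) is attained for every even value of $\pw(X)\ge 4$. Our next result describes the whole matroid. Let $T$ be a tree whose vertices are assigned pairwise disjoint, possibly empty, \emph{bags} with union $E(M)$. Each edge of $T$ \emph{displays} the two sets obtained by taking the union of the bags on either side of it. We call this structure a \emph{scaffold} of $M$ if every displayed set is exactly $3$-separating. A \emph{link} is an element that is the only member of the bag of a degree-two vertex. Thus a link lies in the closure of both of the sets that it separates, or in the coclosure of both. Two obstacles are \emph{equivalent} if they have the same full closure, and $\nu(M)$ denotes the number of equivalence classes. For example, all $4$-element fans formed by consecutive elements of a longer fan are equivalent.

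\begin{theorem}
\label{tree}
Let $M$ be a $3$-connected matroid with at least four elements. Then $M$ has a scaffold such that
\begin{enumerate}[{\rm (i)}]
\item every non-elastic element is a link or is in the bag of a leaf;
\item every leaf bag containing a non-elastic element is a $2$-element subset of an obstacle; and
\item if $\pw(M)\ge 4$, then at most $\nu(M)$ leaf bags contain a non-elastic element.
\end{enumerate}
\end{theorem}

The \emph{branch-width} $\bw(M)$ is the least $w$ for which there is a tree of maximum degree at most three, with leaf set $E(M)$, in which every edge displays a $w$-separating partition. Theorem~\ref{tree} leads to the following bounds.

\begin{theorem}
\label{count}
Let $M$ be a $3$-connected matroid with exactly $k$ elastic elements, and let $w\ge 4$.
\begin{enumerate}[{\rm (i)}]
\item If $\pw(M)=w$, then $k+2\nu(M)$ is at least $2w-2$ when $w$ is even, and at least $2w-4$ when $w$ is odd.
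\item If $\bw(M)=w$, then $k+2\nu(M)$ is at least $3w-5$ when $w$ is even, and at least $3w-7$ when $w$ is odd.
\end{enumerate}
For every $w\ge 4$, each bound is attained by a matroid with no obstacles. For odd $w$, each bound is also attained by a matroid with no elastic elements.
\end{theorem}

The study of elastic elements belongs to a line of work that starts with Tutte's Wheels-and-Whirls Theorem~\cite{tut66} and Seymour's Splitter Theorem~\cite{sey80}, and continues with their analogues relative to a fixed basis~\cite{bre14,oxl08,whi13}. The closest work since~\cite{dru21} is that of Drummond and Semple~\cite{dru23}. They proved that a $3$-connected matroid with no obstacles and exactly four elastic elements has path-width three. The case $\nu(M)=0$ of Theorem~\ref{count} shows that five elastic elements also force path-width three, that six do not, and that six force branch-width three. More generally, it gives the exact minimum number of elastic elements for each larger width.

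Drummond and Semple also proved a splitter theorem. For a $3$-connected minor $N$ of $M$, an element $e$ is \emph{$N$-elastic} if $\si(M/e)$ and $\co(M\delete e)$ are both $3$-connected and both have an $N$-minor. In the setting of the next corollary, they find two $N$-elastic elements in $X'$, apart from exceptions involving obstacles. One of their lemmas lets us transfer Theorem~\ref{local} to this setting.

\begin{corollary}
\label{splitter}
Let $N$ be a $3$-connected minor of a $3$-connected matroid $M$. Let $(X,\{e\},Y)$ be a vertical $3$-separation of $M$ such that $M/e$ has an $N$-minor and $|X\cap E(N)|\le 1$. Let $(X',\{e'\},Y')$ be a vertical $3$-separation such that $Y'\cup\{e'\}$ is maximal and contains $Y\cup\{e\}$. If $X'$ is not sequential, then it contains at least $4\lfloor\pw(X')/2\rfloor-4\ge 4$ elements that are $N$-elastic.
\end{corollary}

Two other results are related in spirit. Geelen and van Zwam~\cite{gee15} showed that large branch-width forces a large set whose deletion or contraction preserves $3$-connectivity and a given minor. Oxley, Semple, and Whittle~\cite{oxl04} displayed the non-sequential $3$-separations of a $3$-connected matroid in a tree, up to moving elements by closure and coclosure. A scaffold keeps track of such movable elements. Our treatment of crossing separations follows the pattern of~\cite{oxl08} and~\cite{dru21}. We use several lemmas from~\cite{dru21}, but its main theorem is needed only for the sequential case of Theorem~\ref{local}.

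Section~\ref{prelims} collects facts about connectivity, and Section~\ref{segments} relates segments to obstacles. Section~\ref{branches} contains the main induction, which builds $3$-separating sets from elastic elements. Section~\ref{scaffolds} turns this into scaffolds and bounds their width, and Section~\ref{examples} gives the extremal examples. The four results above are proved in Section~\ref{proofs}. Unexplained terminology is that of Oxley~\cite{ox11}.

\section{Preliminaries}
\label{prelims}

Except in Section~\ref{examples}, $M$ is a $3$-connected matroid with ground set $E$, where $|E|\ge 4$. In particular, all circuits and cocircuits of $M$ have at least three elements. We often write $x$ for $\{x\}$.

\subsection*{Connectivity}

For $X\subseteq E$, let
$$\lambda(X)=r(X)+r(E-X)-r(M)=r(X)+r^*(X)-|X|.$$
The set $X$ is \emph{$k$-separating} if $\lambda(X)\le k-1$, and \emph{exactly} so if equality holds. As $M$ is $3$-connected, a $3$-separating set is exactly $3$-separating if and only if it and its complement each have at least two elements. The function $\lambda$ is submodular, so $\lambda(X\cup Y)\le\lambda(X)+\lambda(Y)$.

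If $x\notin X$, then $\lambda(X\cup x)-\lambda(X)$ is $1$, $0$, or $-1$ according as $x$ is in neither, exactly one, or both of $\cl(X)$ and $\cl^*(X)$. A circuit and a cocircuit never meet in exactly one element, a fact called \emph{orthogonality}. For a partition $(X,\{x\},Y)$ of $E$, we have $x\in\cl(X)$ if and only if $x\notin\cl^*(Y)$.

The next two lemmas are standard consequences of these facts; see~\cite[Section~2]{dru21}. We refer to the first as \emph{uncrossing}. The third lemma is from~\cite{bre14}, and is stated as in~\cite[Lemma~8]{dru21}.

\begin{lemma}
Let $X$ and $Y$ be $3$-separating. If $|X\cap Y|\ge 2$, then $X\cup Y$ is $3$-separating. If $|E-(X\cup Y)|\ge 2$, then $X\cap Y$ is $3$-separating.
\end{lemma}

\begin{lemma}
\label{shift}
Suppose that $\lambda(X)=2$, $|X|\ge 3$, and $x\in X$. Then $X-x$ is $3$-separating if and only if $x\in\cl(E-X)\cup\cl^*(E-X)$. If $x\in\cl(E-X)$, then $x\in\cl(X-x)$. Dually, if $x\in\cl^*(E-X)$, then $x\in\cl^*(X-x)$.
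\end{lemma}

\begin{lemma}
\label{few}
Let $(X,Y)$ be a $3$-separation of $M$. If $X\cap\cl(Y)$ and $X\cap\cl^*(Y)$ are both non-empty, then each has exactly one element.
\end{lemma}

A \emph{segment} is a set of rank two, and a \emph{cosegment} is a set of corank two. If $\lambda(X)=2$, then $r(X)+r^*(X)=|X|+2$. Hence such a set $X$ contains a cocircuit if and only if $r(X)\ge 3$, and contains a circuit if and only if $r^*(X)\ge 3$. So an exactly $3$-separating set is a segment, is a cosegment, or contains both a circuit and a cocircuit. If $r(M)\ge 3$, then every segment is exactly $3$-separating, and so contains no cocircuit. We use these observations without further comment.

\subsection*{Vertical connectivity}

A \emph{cyclic $3$-separation} of $M$ is a vertical $3$-separation $(X,\{e\},Y)$ of $M^*$. In this case, both $X$ and $Y$ contain circuits of $M$, and $e\notin\cl(X)\cup\cl(Y)$. If $M$ has a vertical $3$-separation, then $r(M)\ge 4$. The following combines Lemmas~10 and~11 of~\cite{dru21}, and originates in~\cite{oxl08}.

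\begin{lemma}
\label{vertical}
An element $e$ is not contractible if and only if $M$ has a vertical $3$-separation $(X,\{e\},Y)$. In that case, $(X-\cl(Y),\{e\},\cl(Y)-e)$ is also a vertical $3$-separation. Dually, $e$ is not deletable if and only if $M$ has a cyclic $3$-separation $(X,\{e\},Y)$.
\end{lemma}

If $(X,\{e\},Y)$ is a vertical $3$-separation, we call $X$ a \emph{vertical side}. Note that $Y\cup e$ is maximal precisely when no proper subset of $X$ is a vertical side.

\section{Elastic Elements in Segments}
\label{segments}

We need two results from~\cite[Lemmas~14 and~15]{dru21}.

\begin{lemma}
\label{long}
If $x$ is in a segment with at least four elements, then $M\delete x$ is $3$-connected.
\end{lemma}

\begin{lemma}
\label{two}
Let $L\cup w$ be a rank-$3$ cocircuit, where $L$ is a segment. If $y_1$ and $y_2$ are distinct non-contractible elements of $L$, then there are distinct elements $w_1,w_2\notin L\cup w$ such that $(\cl(L)-y_i)\cup w_i$ is a cocircuit for each $i\in\{1,2\}$.
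\end{lemma}

A \emph{line} is a rank-$2$ flat with at least three elements. By orthogonality, a cocircuit that meets a line omits at most one of its elements. A \emph{terminal} is a line of $M$ that is not closed in $M^*$, or a line of $M^*$ that is not closed in $M$. A terminal is \emph{stiff} if it contains at most one elastic element, and a \emph{stiff pair} is a $2$-element subset of a stiff terminal.

Let $L$ be a line of $M$, where $r(M)\ge 3$. If $x\in L$, $w\notin L$, and $(L-x)\cup w$ is a cocircuit, then $w$ is a \emph{partner} of $x$. Distinct elements of $L$ have no common partner, as otherwise cocircuit elimination would give a cocircuit in $L$. The recognition of $\Theta_n$ in the next proof is as in~\cite[Section~6]{dru21}.

\begin{lemma}
\label{stiff}
Let $L$ be a line of $M$ that is a stiff terminal. If $|L|=3$, then some element of $L$ has a partner, and if $|L|\ge 4$, then all but at most one of its elements have partners. Furthermore, every stiff pair $P$ of $M$ is contained in an obstacle $S$ with $\fcl(P)=\fcl(S)$.
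\end{lemma}

\begin{proof}
Choose $w\in\cl^*(L)-L$ and a cocircuit $C^*$ with $w\in C^*\subseteq L\cup w$. Then $C^*$ omits at most one element of $L$ and has rank three.

Suppose that $|L|=3$ and no element of $L$ has a partner. Then $C^*=L\cup w$. Assume that some $x\in L$ is not deletable, and take a cyclic $3$-separation $(U,\{x\},V)$ with $w\in V$. Each of $U$ and $V$ contains one element of $L-x$. The element $u$ of $L\cap U$ is in $\cl(V\cup x)$, so $u\in\cl(U-u)$ by Lemma~\ref{shift}. This contradicts orthogonality with $C^*$. Thus all elements of $L$ are deletable, and so two of them are not contractible. By Lemma~\ref{two}, these have partners, a contradiction. Hence, if $|L|=3$, some element has a partner, and $L$ together with this partner is a $4$-element fan.

Now suppose that $n=|L|\ge 4$. By Lemma~\ref{long}, at least $n-1$ elements of $L$ are not contractible, and at least two of these are in $C^*$. Each such element in $C^*$ has a partner by Lemma~\ref{two}, while an element of $L-C^*$ has partner $w$. For each $x\in L$ that has a partner, choose one, $w_x$, and let $W$ be the set of chosen partners. Then $|W|\ge n-1$. Since $W\subseteq\cl^*(L)-L$ and $\lambda(L)=2$, submodularity gives $r^*(W)=2$. Also $L$ is coindependent, so $r^*(L\cup W)=n$.

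The cocircuits contained in $W$ are its $3$-element subsets. Any other cocircuit in $L\cup W$ has at most $n+1$ elements, omits at most one element of $L$, and meets $W$. The only cocircuit in $L\cup w_x$ is $(L-x)\cup w_x$. So the remaining cocircuits have the form $(L-x)\cup\{w_y,w_z\}$ with $x$, $y$, $z$ distinct. Conversely, each set of this form is codependent and, by the above, properly contains no cocircuit. Hence $M^*|(L\cup W)$ is isomorphic to $\Theta_n$ or $\Theta_n^-$. Moreover, $r^*(M)\ge n\ge 4$, and $r(M)\ge 4$ as $M$ has a non-contractible element. So $L\cup W$ is a $\Theta$-separator.

In both cases, we have an obstacle $S$ with $L\subseteq S\subseteq\cl^*(L)$. Thus $\fcl(P)=\fcl(S)$ for every $2$-element subset $P$ of $L$. The last assertion follows by duality.
\end{proof}

\section{Branches}
\label{branches}

A \emph{branch} is a set $A$ with $\lambda(A)=2$ such that each of $A$ and $E-A$ contains both a circuit and a cocircuit. This notion is self-dual, the complement of a branch is a branch, and every branch has at least four elements. An exactly $3$-separating subset of a branch is a branch, a segment, or a cosegment. The \emph{boundary} and \emph{interior} of a branch $A$ are
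$$\partial A=A\cap\big(\cl(E-A)\cup\cl^*(E-A)\big)\qquad\text{and}\qquad A^\circ=A-\partial A.$$
By Lemma~\ref{shift}, an element $x$ of $A$ is in $\partial A$ if and only if $A-x$ is $3$-separating.

\begin{lemma}
\label{interior}
Let $A$ be a branch.
\begin{enumerate}[{\rm (i)}]
\item If $x\in A\cap\cl(E-A)$, then $(A-x,\{x\},E-A)$ is a vertical $3$-separation. No element of $\partial A$ is elastic.
\item If $A^\circ\subseteq B\subseteq A$, then $\lambda(B)=2$.
\item If $A^\circ$ is not a branch, then it contains two elastic elements or is contained in a stiff terminal.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemmas~\ref{shift} and~\ref{vertical} and duality.

For (ii), adding elements of $\partial A$ to $E-A$ does not increase $\lambda$, so it suffices to show that $|A^\circ|\ge 2$. If $A$ avoids $\cl^*(E-A)$, then $A^\circ$ contains every cocircuit in $A$. Dually, if $A$ avoids $\cl(E-A)$, then $A^\circ$ contains every circuit in $A$. Otherwise, $|\partial A|\le 2$ by Lemma~\ref{few}. So (ii) holds.

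For (iii), remove the elements of $\partial A$ from $A$ one at a time. At some point we have a branch $A'$ and an element $x\in A'-A^\circ$ such that $B=A'-x$ is not a branch. Then $|B|\ge 3$ and, by duality, we may assume that $B$ is a segment. As $r(A')\ge 3$, we have $x\notin\cl(B)$, and so $x\in\cl^*(B)$. Thus $L=\cl(B)$ is a terminal containing $A^\circ$. Each element of $L-A^\circ$ is in $\partial A$ or in $\partial(E-A')$, and so is not elastic. Therefore $A^\circ$ contains all elastic elements of $L$, and (iii) follows.
\end{proof}

The next lemma locates a non-contractible element within a branch that has no boundary.

\begin{lemma}
\label{cross}
Let $X$ be a branch with $\partial X=\emptyset$, and let $f$ be a non-contractible element of $X$. Then one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $f\in\partial A$ for some branch $A$ properly contained in $X$;
\item $f$ is in a line $L\subseteq X$, and there is an element $y\notin X$ such that $(L-f)\cup y$ is a cocircuit and $L\cup y$ is a branch; or
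\item $X$ is the union of two segments, each with at least three elements, whose intersection is $\{f\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=E-X$, and let $(U,\{f\},V)$ be a vertical $3$-separation. As $|Y|\ge 4$, we may assume that $|Y\cap V|\ge 2$. By uncrossing, $X\cap U$ and $(X\cap U)\cup f$ are $3$-separating. Since $f\in\cl(V)$, Lemma~\ref{shift} shows that $f\in\cl(X\cap U)$ whenever $|X\cap U|\ge 2$. If $r(X\cap U)\ge 3$, then $(X\cap U)\cup f$ is a branch with $f$ in its boundary. It is not $X$, so (i) holds. Thus we may assume that $r(X\cap U)\le 2$. In particular, $Y\cap U\ne\emptyset$.

Suppose that $Y\cap U=\{y\}$. Then $L=\cl(X\cap U)$ is a line containing $f$. The set $U$ contains a cocircuit. This cocircuit is not contained in $L$, so it contains $y$. It meets $L$ and omits $f$, so it contains $L-f$. Hence $L=(X\cap U)\cup f$, and $(L-f)\cup y$ is a cocircuit. As $X\ne L$, the set $V$ meets $X$. If $V$ were a cosegment, then $X\cap V\subseteq\cl^*(Y)$, contradicting $\partial X=\emptyset$. So $V$ contains a circuit as well as a cocircuit, and its complement $L\cup y$ is a branch. Thus (ii) holds.

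Now suppose that $|Y\cap U|\ge 2$. Then the first paragraph also applies with $U$ and $V$ interchanged. So $X\cap V$ and $(X\cap V)\cup f$ are $3$-separating, and we may assume that $r(X\cap V)\le 2$. If $|X\cap U|\le 1$, then one of these two sets is obtained from $X$ by removing a single element, contradicting $\partial X=\emptyset$. So $|X\cap U|\ge 2$ and, similarly, $|X\cap V|\ge 2$. Hence $(X\cap U)\cup f$ and $(X\cap V)\cup f$ are segments, and (iii) holds.
\end{proof}

\begin{lemma}
\label{plane}
Let $X$ be a branch with $\partial X=\emptyset$. If $X=L_1\cup L_2$, where $L_1$ and $L_2$ are segments with at least three elements and $L_1\cap L_2=\{f\}$, then every element of $X-f$ is elastic.
\end{lemma}

\begin{proof}
Since $r(X)=3$ and $E-X$ is closed, $X$ is a cocircuit. So no proper subset of $X$ contains a cocircuit. Let $x\in X-f$, say $x\in L_1$. Each outcome of the dual of Lemma~\ref{cross} for $x$ would give a cocircuit properly contained in $X$, as would outcome (i) of Lemma~\ref{cross} itself. In particular, $x$ is deletable.

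Every triangle in $X$ that contains $x$ lies in $L_1$. So outcome (iii) of Lemma~\ref{cross} fails for $x$, and in outcome (ii) the line would be $L_1$. But then the cocircuit $(L_1-x)\cup y$ would meet a triangle of $L_2$ in $f$ alone. Hence $x$ is contractible.
\end{proof}

Let $\mathcal D$ be a collection of exactly $3$-separating sets. A set can be \emph{assembled from $\mathcal D$} if it can be obtained, starting with the members of $\mathcal D$, by the following operations, where every set produced is required to be exactly $3$-separating.
\begin{enumerate}[(A1)]
\item Take the disjoint union of a set of elastic elements and any number, possibly zero, of sets already obtained.
\item Add one element to a set already obtained.
\end{enumerate}
An element added in (A2) lies in the closure or coclosure of the set to which it is added.

A \emph{bud} of a branch $X$ is a set $A^\circ$ such that $A$ is a branch, $A^\circ$ is not a branch, and either $A\subseteq X$ or $A=L\cup y$ for some terminal $L\subseteq X$ and element $y$. In the latter case, $y\in\partial A$. So every bud of $X$ is a segment or cosegment contained in $X$, and (A2) assembles it from any of its $2$-element subsets. If $X'$ is a branch contained in $X$, then every bud of $X'$ is a bud of $X$.

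\begin{lemma}
\label{assemble}
Every branch $X$ can be assembled from its buds.
\end{lemma}

\begin{proof}
We use induction on $|X|$. If $\partial X\ne\emptyset$, then $X^\circ$ is a bud of $X$ or a smaller branch. By Lemma~\ref{interior}(ii), $X$ is obtained from $X^\circ$ using (A2), and the result follows. So assume that $\partial X=\emptyset$. If $X$ is as in Lemma~\ref{plane}, then we obtain $L_1-f$ by (A1), then $L_1$ by (A2), and then $X$ by (A1). We may therefore assume that $X$ does not have this form in $M$ or in $M^*$.

A \emph{piece} is a proper subset $B$ of $X$ such that either $B$ is a branch, or $B$ is a terminal and $B\cup y$ is a branch for some $y\notin X$. Let $B^+$ be $B$ in the first case, and one such set $B\cup y$ in the second. By Lemma~\ref{cross} and its dual, each non-elastic element $f$ of $X$ is in a piece $B$ with $\lambda(B-f)=2$.

\begin{sublemma}
\label{cover}
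There is a collection $\mathcal B$ of pieces, any two of which share at most one element, whose union contains every non-elastic element of $X$.
\end{sublemma}

Among the collections of pieces in which any two share at most one element, choose $\mathcal B$ with largest union. Suppose that a non-elastic element $f$ of $X$ is not in this union. Let $B$ be a maximal piece subject to $f\in B$ and $\lambda(B-f)=2$, and suppose that $B'\in\mathcal B$ and $|B\cap B'|\ge 2$. As $f\notin B'$, uncrossing shows that $B\cup B'$ and $(B\cup B')-f$ are $3$-separating. Since $\partial X=\emptyset$, it follows that $B\cup B'\ne X$. If $B$ and $B'$ are both terminals, then, being distinct and sharing two elements, one is a line of $M$ and the other is a line of $M^*$. So, in every case, $B\cup B'$ contains a circuit and a cocircuit, and is therefore a piece. By maximality, $B'\subseteq B$. Replacing the members of $\mathcal B$ that are contained in $B$ by $B$ now contradicts the choice of $\mathcal B$. Thus (\ref{cover}) holds.

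\begin{sublemma}
\label{overlap}
If $B$ and $B'$ are distinct members of $\mathcal B$, then $B\cap B'\subseteq\partial B^+$.
\end{sublemma}

Say $B\cap B'=\{x\}$. Pieces have at least three elements, so uncrossing $B'$ and $E-B$ shows that $\lambda(B'-x)=2$. Hence $x\in\cl(B'-x)\cup\cl^*(B'-x)$. As $B'-x\subseteq E-B^+$, we obtain (\ref{overlap}).

Assign each element covered by $\mathcal B$ to one member containing it, and let $\widetilde B$ be the set of elements assigned to $B$. By (\ref{overlap}), we have $(B^+)^\circ\subseteq\widetilde B\subseteq B$. The set $(B^+)^\circ$ is a bud of $X$ or a branch properly contained in $X$, so it can be assembled from the buds of $X$. By Lemma~\ref{interior}(ii) and (A2), so can $\widetilde B$. The sets $\widetilde B$ are disjoint and the remaining elements of $X$ are elastic, so (A1) produces $X$.
\end{proof}

\begin{lemma}
\label{sides}
Every vertical side can be assembled from the stiff pairs of $M$.
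\end{lemma}

\begin{proof}
Let $(X,\{e\},Y)$ be a vertical $3$-separation. A pair of elastic elements is produced by (A1). So, by Lemma~\ref{interior}(iii), every bud can be assembled from stiff pairs. If $X$ contains a circuit, then $X$ is a branch, and Lemma~\ref{assemble} applies. We may thus assume that $X$ is a cosegment. It now suffices to show that $X$ contains two elastic elements or a stiff pair.

If $Y$ contains a circuit, then $X\cup e$ is a branch whose interior is contained in $X$, and Lemma~\ref{interior}(iii) applies. Otherwise, $Y$ is a cosegment too, so $r^*(M)=r^*(X)+r^*(Y\cup e)-2\le 3$. Then every element of $M$ is deletable. If $|\cl^*(X)|\ge 4$, then every element of $X$ is elastic by the dual of Lemma~\ref{long}. If not, then $X$ is a line of $M^*$ with $e\in\cl(X)-X$. So $X$ is a terminal, and it either contains two elastic elements or is stiff.
\end{proof}

\section{Scaffolds}
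\label{scaffolds}

Every leaf bag of a scaffold has at least two elements. Hence every displayed set contains at least two elements that are not links.

\begin{lemma}
\label{translate}
Suppose that $X$ can be assembled from a collection $\mathcal P$ of $2$-element sets. Then $M$ has a scaffold in which $E-X$ is a leaf bag, and each non-elastic element of $X$ is a link or is in a leaf bag belonging to $\mathcal P$.
\end{lemma}

\begin{proof}
We follow the assembly of $X$. If $X\in\mathcal P$, use a tree with one edge. Suppose that $X$ is the disjoint union of $X_1,\ldots,X_m$ and a set $K$ of elastic elements, as in (A1). Take the scaffolds for $X_1,\ldots,X_m$, and identify their leaves with bags $E-X_i$ to a single vertex with bag $K$; if $m=0$, just take one vertex with bag $K$. Join this vertex to a new leaf with bag $E-X$. If $X=X_1\cup x$ as in (A2), do the same with $m=1$ and with $\{x\}$ in place of $K$. Then $x$ is a link.
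\end{proof}

A \emph{stiff leaf} is a leaf whose bag is a stiff pair. Such a bag contains a non-elastic element. A scaffold is \emph{tidy} if every non-elastic element is a link or is in the bag of a stiff leaf. The next lemma ensures that equivalent obstacles are paid for only once.

\begin{lemma}
\label{merge}
Suppose that $\pw(M)\ge 4$, and let $T$ be a tidy scaffold of $M$ with the minimum number of stiff leaves. Then the bags of distinct stiff leaves have distinct full closures.
\end{lemma}

\begin{proof}
Suppose that distinct stiff leaves have bags $P$ and $Q$ with $\fcl(P)=\fcl(Q)=F$. There is an ordering of $F$, beginning with $P$, in which each later element is in the closure or coclosure of its predecessors. All of its prefixes are $3$-separating, so $F\ne E$. As $F$ is closed and coclosed, $E-F$ contains a cocircuit and a circuit. By Lemma~\ref{stiff}, so does $F$. Thus $F$ is a branch.

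Let $R$ consist of those $x\in F$ for which some stiff leaf has bag $\{x,x'\}$ with $x'\notin F$. A terminal containing such a bag meets $F$ only in $x$, so $R\subseteq\partial F$. Let $S=F-R$. Then $\lambda(S)=2$ and $P\cup Q\subseteq S$, and the bag of each stiff leaf is either contained in $S$ or disjoint from $S$. Uncrossing $S$ with the prefixes of $F$ gives an ordering of $S$, beginning with $P$, whose prefixes are all $3$-separating.

Root $T$ at the leaf with bag $P$. For each other vertex $v$, let $Y_v$ be the union of the bags of $v$ and its descendants. Since $S$ and $E-Y_v$ both contain $P$, uncrossing shows that $Y_v-S$ is $3$-separating.

\begin{sublemma}
\label{survive}
If $g\notin S$ is a link and $c$ is the child of its vertex, then $|Y_c-S|\ge 2$.
\end{sublemma}

No element of $R$ is a link, so $g\notin F$. As $g\in\cl(Y_c)\cup\cl^*(Y_c)$, we have $Y_c\not\subseteq F$. Thus, if (\ref{survive}) fails, then $Y_c-S=\{x'\}$ for some $x'\notin F$. If $|Y_c\cap S|\ge 2$, then $F\cup Y_c=F\cup x'$ is $3$-separating, which is impossible as $F$ is closed and coclosed. So $Y_c=\{x,x'\}$ with $x\in S$, and this set must be a leaf bag. The $3$-separating set $\{x,x',g\}$ is a triangle or a triad, so $x\in\partial F$. Hence $x$ is not elastic and, as $T$ is tidy, $\{x,x'\}$ is the bag of a stiff leaf. But then $x\in R$, a contradiction. This proves (\ref{survive}).

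Now modify $T$ as follows. Remove the elements of $S-P$ from their bags. For each $v$ with $|Y_v-S|\le 1$, contract the edge from $v$ to its parent, merging bags. The edge at the root is not contracted, as $|E-S|\ge 4$. Subdivide this edge with vertices whose bags are the single elements of $S-P$, in the order found above.

Every edge of the new tree displays an exactly $3$-separating set, so we have a scaffold. The elements of $S-P$ are now links. By (\ref{survive}), the links outside $S$ remain links. The stiff leaves with bags disjoint from $S$ are unchanged. So the new scaffold is tidy, and its stiff leaves are the root and those just mentioned. As $Q$ is no longer a leaf bag, this contradicts the choice of $T$.
\end{proof}

We end this section by bounding width in terms of the number of elements that are not links.

\begin{lemma}
\label{path}
Fix a scaffold of $M$ and an integer $t\ge 1$.
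\begin{enumerate}[{\rm (i)}]
\item If $X$ is displayed and at most $4t-1$ of its elements are not links, then $\pw(X)\le 2t+1$.
\item If at most $4t+1$ elements of $M$ are not links, then $\pw(M)\le 2t+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (i), for all $t$, by induction on the number of vertices on the side of $X$ of an edge displaying $X$. Let $v$ be the end of the edge on this side, and let $B$ be its bag. Let $X_1,\ldots,X_m$ be the subsets of $X$ displayed by the other edges at $v$. If $B$ consists of a link, append it to the ordering of $X_1$ given by induction.

Otherwise, let $j_i$ be the number of elements of $X_i$ that are not links, labelled so that $j_1\ge\cdots\ge j_m\ge 2$. Then $j_1+\cdots+j_m+|B|\le 4t-1$. We claim that
$$j_i\le 4(t-q)-1,\quad\text{where } q=\lfloor i/2\rfloor.$$
This is clear if $q=0$. If $q\ge 1$, then $2qj_i\le ij_i\le 4t-1$, so $2qj_i\le 4t-2$. When $j_i=2$, this gives $q\le t-1$, and the claim holds. When $j_i\ge 3$, we have $(2q-1)(j_i-2)\ge 1$, and so $j_i+4q\le 2qj_i+1\le 4t-1$, as claimed.

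By induction, $X_i$ has an ordering $\sigma_i$ whose prefixes have connectivity at most $2(t-\lfloor i/2\rfloor)$. Write $\overline{\sigma}_i$ for its reverse, and order $X$ as
$$\sigma_1,\ \sigma_2,\ \sigma_4,\ \sigma_6,\ \ldots,\ B,\ \ldots,\ \overline{\sigma}_7,\ \overline{\sigma}_5,\ \overline{\sigma}_3.$$
Let $J$ be a prefix. Suppose that $J$ ends in $X_i$. If $i=1$ or $i$ is even, then $J$ is the union of a prefix of $\sigma_i$ and $\lfloor i/2\rfloor$ sets of connectivity two. For the other values of $i$, the same is true of $E-J$, with $E-X$ as one of these sets. Either way, $\lambda(J)\le 2t$. If $J$ ends in $B$, then each of $J$ and $E-J$ is a union of elements of $B$ and sets among $X_1,\ldots,X_m,E-X$. Hence
$$2\lambda(J)=\lambda(J)+\lambda(E-J)\le 2m+2+|B|\le 4t+1,$$
and again $\lambda(J)\le 2t$. This proves (i).

For (ii), take a $2$-element subset $P$ of the bag of a leaf, or of the only vertex, and move it to a new leaf adjacent to that vertex. Apply (i) to $E-P$, and append $P$ to the resulting ordering.
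\end{proof}

\begin{lemma}
\label{branchwidth}
Suppose that exactly $\tau$ elements are not links in some scaffold of $M$, and let $b\ge 2$. If $b$ is even and $\tau\le 3b$, or if $b$ is odd and $\tau\le 3b-2$, then $\bw(M)\le b+1$.
\end{lemma}

\begin{proof}
Each vertex $v$ of the scaffold partitions $E$ into \emph{parts}: one displayed set for each edge at $v$, which we give weight two, and the single elements of the bag of $v$, which we give weight one. The connectivity of a union of parts is at most its total weight.

The parts at $v$ can be divided into at most three classes, each of weight at most $b$. If $v$ carries a link, there are only three parts. Otherwise, the total weight is at most $\tau$. Pair up the parts of weight one, leaving at most one over. If $b$ is even, we have at most $3b/2$ groups of weight at most two, and we put at most $b/2$ in each class. If $b$ is odd, we have at most $3(b-1)/2$ groups of weight two. We put at most $(b-1)/2$ in each class, and add the leftover part, if any, to one class.

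Hence there is a tree $T_v$ of maximum degree at most three, whose leaves are the parts at $v$, in which every edge displays a union of parts from a single class. For each edge $uv$ of the scaffold, identify the leaves of $T_u$ and $T_v$ that correspond to $uv$. The resulting tree has leaf set $E$, and all of its displayed sets have connectivity at most $b$.
\end{proof}

\section{Extremal Examples}
\label{examples}

Our examples adapt the construction in~\cite{dru21} that attaches copies of $\Theta_n$ to a line. Let $N$ be a $3$-connected matroid of rank $d\ge 3$, given by vectors in $\R^d$, and let $\{u_i,v_i\}$, for $1\le i\le m$, be $2$-element subsets of $E(N)$. Extend $\R^d$ by new basis vectors $g_i$ and $h_i$, and let $\widehat N$ be obtained from $N$ by adding the sets
$$Z_i=\{g_i,\ h_i,\ g_i+h_i+u_i,\ g_i-h_i+v_i\}.$$
Then $\widehat N/E(N)$ is a direct sum of copies of $U_{2,4}$, with ground sets $Z_1,\ldots,Z_m$. Each $Z_i$ is an independent cosegment of $\widehat N$ spanning $u_i$ and $v_i$. Its four $3$-element subsets span the line through $u_i$ and $v_i$ only at the points $u_i$, $v_i$, $u_i+v_i$, and $u_i-v_i$, respectively, in some order.

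\begin{lemma}
\label{connected}
The matroid $\widehat N$ is $3$-connected.
\end{lemma}

\begin{proof}
Let $(A,B)$ be a partition of $E(\widehat N)$ into non-empty sets with $\lambda(B)\le 1$. As $N$ is a $3$-connected restriction of $\widehat N$, we may assume that $|B\cap E(N)|\le 1$, so $A$ spans $E(N)$. Let $b_i=|B\cap Z_i|$. Then
$$\lambda(B)=r(B)-\sum_i\max\{0,b_i-2\}.$$
If, say, $b_1\ge 3$, then $r(B)\ge b_1+\sum_{i>1}\min\{b_i,2\}$, and so $\lambda(B)\ge 2$. Hence $\lambda(B)=r(B)$. As $\widehat N$ is simple, $|B|=\lambda(B)=1$.
\end{proof}

\begin{lemma}
\label{odd}
Let $d\ge 4$ be even, and let $m\ge d-1$. There are $3$-connected matroids $M_1$ and $M_2$ such that
\begin{enumerate}[{\rm (i)}]
\item both have path-width at least $d+1$ and, if $m\ge 3d/2-2$, branch-width at least $d+1$;
\item $M_1$ has no obstacles and at most $2m$ elastic elements; and
\item $M_2$ has no elastic elements, and $\nu(M_2)\le m$.
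\end{enumerate}
\end{lemma}

\begin{proof}
Choose vectors $u_1,v_1,\ldots,u_m,v_m$ in $\R^d$, any $d$ of which are independent. For $M_1$, let $L_i=\{u_i,v_i,u_i+2v_i,u_i+3v_i\}$. For $M_2$, let $L_i=\{u_i,v_i,u_i+v_i,u_i-v_i\}$. In each case, let $N$ be the matroid on $L_1\cup\cdots\cup L_m$, and take the matroid $M=\widehat N$.

Any $d/2$ of the lines $L_i$ span $N$. In a bipartition of $E(N)$, each $L_i$ has two points in one of the parts, so one part spans $N$. As $N$ is simple, it is therefore $3$-connected, and so is $M$. Call a subset of $E(M)$ \emph{large} if it contains a spanning set of $N$. If a set and its complement are both large, then its connectivity is at least $d$.

Given an ordering of $E(M)$, take the shortest prefix containing two points of each of $d/2$ of the lines $L_i$. Its complement contains two points of the last of these lines, and at least three points of each of the other $m-d/2\ge d/2-1$ lines. So both sets are large, and $\pw(M)\ge d+1$.

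Now let $m\ge 3d/2-2$. Whenever $E(M)$ is divided into at most three sets, each $L_i$ has two points in one of them, and so one of them is large. Take a tree of maximum degree at most three with leaf set $E(M)$, and direct each edge towards a large side. Some vertex has all of its edges directed towards it, and this vertex is not a leaf. One of the sets hanging from it is large, so some edge displays two large sets. This proves (i).

If $x\in L_i$, then $(Z_i,\{x\},E(M)-(Z_i\cup x))$ is a vertical $3$-separation. If, in addition, $z\in Z_i$ and $C=(Z_i-z)\cup x$ is a circuit, then $(C,\{z\},E(M)-(C\cup z))$ is a cyclic $3$-separation. Hence $M_1$ has at most two elastic elements in each $Z_i$ and no others, while $M_2$ has none.

It remains to find the obstacles. A circuit meeting the independent set $Z_i$ contains at least three of its elements, so all triangles lie in $E(N)$. No triad meets a $4$-point line. So every triad is a cocircuit of $M/E(N)$, and lies in some $Z_i$. In particular, no triangle meets a triad. Thus $M$ has no $4$-element fans, and any $\Theta$-separator $W\cup Z$, labelled as in the definition, has $|Z|\ge 4$ and $|W|\ge 3$.

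If $Z$ is a segment of $M$ and $W$ is a cosegment, then $Z\subseteq E(N)$ and $W\cap E(N)=\emptyset$. A cocircuit $(Z-z_j)\cup w_j$ of $M$ then yields a cocircuit of $N$ inside a segment, which is impossible. So $Z$ is a cosegment of $M$. Hence $Z=Z_i$ for some $i$, and the separator has full closure $\fcl(Z_i)$. This proves (iii). Moreover, three of the $3$-element subsets of $Z_i$ must span a point of $L_i$. In $M_1$ only two do, so (ii) holds.
\end{proof}

The same construction shows that the bound in Theorem~\ref{local}(i) is attained. Let $t\ge 1$. Represent $U_{2t+1,4t+2}$ over $\R$ with ground set $X\cup\{u_1,v_1\}$, and let $N$ be its $3$-connected extension by $u_1+v_1$. In $\widehat N$, each subset $X'$ of $X$ has
$$\lambda(X')=\min\{|X'|,\,4t+2-|X'|\}.$$
Thus $X$ is a vertical side, with $e=u_1$, and no proper subset of $X$ is one. Also, $\pw(X)=2t+2$ and $|X|=4t$.

\section{Proofs of Theorems~\ref{local}--\ref{count} and Corollary~\ref{splitter}}
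\label{proofs}

One more lemma is needed for Theorem~\ref{local}. It shows that, under maximality, stiff pairs play no part in assembling a non-sequential side.

\begin{lemma}
\label{minimal}
Let $(X,\{e\},Y)$ be a vertical $3$-separation with $Y\cup e$ maximal, and suppose that $X$ is not sequential. Then $X$ is a branch, and each bud of $X$ contains two elastic elements.
\end{lemma}

\begin{proof}
As $X$ is not a cosegment, it is a branch. Let $Y'=E-X$. No proper subset of $X$ is a vertical side. Together with Lemma~\ref{interior}(i), this gives the following.

\begin{sublemma}
\label{noguts}
No branch $A\subseteq X$ meets $\cl(E-A)$, and $X$ contains no sequential vertical side.
\end{sublemma}

We next reduce the lemma to a statement about terminals.

\begin{sublemma}
\label{reduce}
Each bud of $X$ contains all elastic elements of some terminal contained in $X$.
\end{sublemma}

Let $A^\circ$ be a bud. If $A=L\cup y$ for a terminal $L\subseteq X$, then the elements of $L-A^\circ$ are in $\partial A$, and so are not elastic. Otherwise $A\subseteq X$, and $\partial A\subseteq\cl^*(E-A)$ by (\ref{noguts}). Then $A^\circ$ contains a circuit, so it is a segment with at least three elements. Take $w\in\partial A$. As $w\notin\cl(A^\circ)$ and $\lambda(A^\circ\cup w)=2$, we have $w\in\cl^*(A^\circ)$, and $A^\circ\cup w$ is a sequential branch. An element of $\cl(A^\circ)-A^\circ$ would make this branch a vertical side, by Lemma~\ref{interior}(i) applied to its complement. So $A^\circ$ is closed, and is itself a terminal. Thus (\ref{reduce}) holds.

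It now suffices to show that no terminal $L\subseteq X$ is stiff. Suppose that $L$ is stiff. If $L$ is a line of $M^*$ and $x\in\cl(L)-L$, then $(L,\{x\},E-(L\cup x))$ is a vertical $3$-separation by Lemma~\ref{shift}, contradicting (\ref{noguts}). So $L$ is a line of $M$.

\begin{sublemma}
\label{unique}
At most one element of $L$ has a partner, and this partner is not in $X$.
\end{sublemma}

Let $w$ be a partner of $x\in L$. If $w\in X$, then the rank-$3$ cocircuit $(L-x)\cup w$ is a subset of $X-x$ that spans $x$. By Lemma~\ref{shift}, it is a vertical side, a contradiction. So $w\in Y'\cap\cl^*(X)$. Since $e\in Y'\cap\cl(X)$, Lemma~\ref{few} allows only one such $w$, and (\ref{unique}) follows.

By (\ref{unique}) and Lemma~\ref{stiff}, we have $L=\{f,a,b\}$, where $\{a,b,y\}$ is a triad for some $y\in Y'$. We obtain a contradiction by showing that $a$ and $b$ are elastic.

\begin{sublemma}
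\label{contractible}
Both $a$ and $b$ are contractible.
\end{sublemma}

By symmetry, it is enough to rule out a vertical $3$-separation $(U,\{b\},V)$. By orthogonality with the triad, we may assume that $a\in U$ and $y\in V$. If $f\in V$, then $a\in\cl(V\cup b)$, so $a\in\cl(U-a)$ by Lemma~\ref{shift}. This contradicts orthogonality, so $f\in U$.

Suppose for the moment that $|Y'\cap U|\ge 2$. By uncrossing, $(X\cap V)\cup b$ is $3$-separating. If $|X\cap V|\ge 2$, then Lemma~\ref{shift} gives $b\in\cl(X\cap V)$, again contradicting orthogonality with the triad. So $|Y'\cap U|\ge 2$ implies $|X\cap V|\le 1$.

As $|V|\ge 3$ and $|Y'|\ge 4$, it follows that $|Y'\cap V|\ge 2$ in every case. By uncrossing, $(X\cap U)\cup b$ is $3$-separating. This set contains $L$ and is not a branch, by (\ref{noguts}) and the fact that $b\in\cl(V)$. So it is a segment, and equals $L$. If $|Y'\cap U|\ge 2$, then $|X-L|\le 1$ and $X$ is sequential, a contradiction. Hence $U=\{a,f,y'\}$ for some $y'\in Y'$, and $U$ is a triad. But now both $b$ and $f$ have partners, contradicting (\ref{unique}). Thus (\ref{contractible}) holds.

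Finally, suppose that $(U,\{a\},V)$ is a cyclic $3$-separation. We may assume that $b\in U$ and $f\in V$. Then $b\in\cl(V\cup a)$, so $b\in\cl(U-b)$ by Lemma~\ref{shift}, and $y\in U$ by orthogonality. Since $r(V\cup a)\ge 3$ and $b$ is contractible, the partition $(U-b,\{b\},V\cup a)$ shows that $r(U)=2$. So there is a triangle $\{b,y,g\}$. If $g\in X$, then $y\in\cl(X)\cap\cl^*(X)$ and $\lambda(X\cup y)=1$, which is impossible. If $g\notin X$, then $b\in\cl(Y')$, contradicting (\ref{noguts}). Hence $a$ is deletable and, by symmetry, so is $b$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
First suppose that $X$ is not sequential. By Lemmas~\ref{assemble} and~\ref{minimal}, $X$ can be assembled from the empty collection. Induction along this assembly gives $X\subseteq\fcl(K)$. By Lemma~\ref{translate}, some scaffold displays $X$ and has every element of $X-K$ as a link. Let $t=\lfloor\pw(X)/2\rfloor-1$. Then $t\ge 1$ and $\pw(X)>2t+1$, so $|K|\ge 4t$ by Lemma~\ref{path}(i). Thus (i) holds.

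Now suppose that $X$ is sequential, and that neither (ii) nor (iii) holds. By~\cite[Theorem~1]{dru21}, we have $|K|\ge 2$. Take an ordering of $X$ whose prefixes are $3$-separating, and let $X_0$ be the longest prefix that is not a branch. Then $X_0$ is a segment or a cosegment. Each later element is in the boundary of the prefix that it ends, and so is not elastic. Hence $K\subseteq X_0\subseteq\fcl(K)$. As $X\subseteq\fcl(X_0)$, part (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree}]
If all elements are elastic, use a tree with one vertex. Otherwise, by duality, we may assume that $M$ has a vertical $3$-separation $(X,\{e\},Y)$. Apply Lemmas~\ref{sides} and~\ref{translate} to each of $X$ and $Y$. Identify the two leaves with bags $E-X$ and $E-Y$, and give the resulting vertex the bag $\{e\}$. This produces a tidy scaffold.

Choose a tidy scaffold with the minimum number of stiff leaves. It satisfies (i), and it satisfies (ii) by Lemma~\ref{stiff}. If $\pw(M)\ge 4$, then Lemmas~\ref{stiff} and~\ref{merge} show that distinct stiff leaves give inequivalent obstacles. So (iii) holds.
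\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Since $\bw(M)\le\pw(M)$, we have $\pw(M)\ge 4$ in both parts. In the scaffold given by Theorem~\ref{tree}, the number $\tau$ of elements that are not links is at most $k+2\nu(M)$. If $\pw(M)=w$, then Lemma~\ref{path}(ii) with $t=\lfloor w/2\rfloor-1$ gives $\tau\ge 4\lfloor w/2\rfloor-2$, which proves (i). If $\bw(M)=w$, then Lemma~\ref{branchwidth} with $b=w-2$ gives $\tau\ge 3w-5$ for even $w$ and $\tau\ge 3w-7$ for odd $w$, which proves (ii).

Let $w$ be even. The matroids $U_{w-1,2w-2}$ and $U_{w-1,3w-5}$ have no triangles or triads, and hence no obstacles. The first has path-width $w$. The second has branch-width $w$: its rank is $w-1$ and, as $3w-5>3(w-2)$, every tree in the definition of branch-width has an edge with at least $w-1$ elements on each side. These matroids have only $2w-2$ and $3w-5$ elements, respectively, so they attain the bounds.

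Let $w$ be odd, and apply Lemma~\ref{odd} with $d=w-1$. Taking $m=d-1$ gives matroids $M_1$ and $M_2$ of path-width at least $w$ with $k+2\nu\le 2w-4$. Taking $m=3d/2-2$ gives matroids $M_1$ and $M_2$ of branch-width at least $w$ with $k+2\nu\le 3w-7$. The bounds in (i) and (ii) are larger than these values for every width exceeding $w$. So the widths are exactly $w$, and equality holds throughout.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{splitter}]
By Lemma~\ref{vertical} and maximality, $Y'\cup e'$ is closed, so $X'\subseteq X-\cl(Y)$. By the same lemma, we may replace $(X,\{e\},Y)$ by $(X-\cl(Y),\{e\},\cl(Y)-e)$, and so assume that $Y\cup e$ is closed. As $X'$ is a branch, $r^*(M)\ge 4$. Drummond and Semple~\cite[Lemma~3.2 of the arXiv version]{dru23} proved that, if $r^*(M)\ge 4$, the set $Y\cup e$ is closed, $M/e$ has an $N$-minor, and $|X\cap E(N)|\le 1$, then every elastic element in $X$ is $N$-elastic. The corollary now follows by applying Theorem~\ref{local} to $(X',\{e'\},Y')$.
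\end{proof}

\end{document}
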